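\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rmk}[lemma]{Remark}

\renewcommand{\k}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}

\begin{document}
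\title[Remainders of algebraic power series]{Hironaka's problem on the remainders of the division of algebraic power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the remainders of the Grauert-Hironaka-Galligo division of algebraic power series, auxiliary variables being allowed. Over any field they are exactly the series generated in linear time by a weighted automaton with counters. They form the smallest family of rings that contains the polynomials and is stable under division, and each of them comes from a single division of polynomials. Over $\Q$ we describe them by unweighted walks in an orthant, and we place them between two classes of Turing complexity whose time exponents are arbitrarily close. Finally we show that the gap theorem for remainders fails, already in two variables, if the divisors are not required to form a standard basis.
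\end{abstract}

\subjclass[2020]{Primary: 13J05, Secondary: 13P10, 05A15, 68Q45}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to determine which power series arise when algebraic power series are divided by one another. Fix a field $\k$ and variables $x=(x_1,\dots,x_n)$. A series of $\k\lb x\rb$ is \emph{algebraic} if it is a root of a non-zero polynomial with coefficients in $\k[x]$. Given a monomial order and series $f,g_1,\dots,g_s$, the theorem of Grauert, Hironaka and Galligo provides a canonical decomposition
$$f=q_1g_1+\cdots+q_sg_s+r$$
in which no monomial of the remainder $r$ is divisible by the initial term of a $g_i$ (see Section \ref{Not}). Division preserves convergence but not algebraicity. Kashiwara and Gabber observed that the remainder of $x_1x_2$ by $(x_1-x_2^2)(x_2-x_1^2)$ is
$$\sum_{i\geq 0}(-1)^i\big(x_1^{3\cdot 2^i}+x_2^{3\cdot 2^i}\big),$$
which is transcendental in characteristic zero \cite[p.~75]{Hi}. H.~Hironaka asked for a characterization of the remainders of algebraic power series (see \cite{Hi} and the introduction of \cite{Ro}).

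The answer involves two notions. We call \emph{stable family} a sequence of rings
$$\k[x_1,\dots,x_n]\subset \mathcal F_n\subset\k\lb x_1,\dots,x_n\rb\qquad(n\geq1)$$
such that $\mathcal F_{n+1}\cap \k\lb x_1,\dots,x_n\rb=\mathcal F_n$, and such that the quotients and the remainder of any division with data in $\mathcal F_n$ lie in $\mathcal F_n$. The intersection of all stable families is a stable family, which we denote by $\HH=(\HH_n)$.

A \emph{counter automaton} is a finite non-deterministic automaton, with transitions weighted by elements of $\k$, that can print the letters $x_1,\dots,x_n$ and can increase, decrease and test for zero finitely many counters. If the length of its runs is bounded linearly in the number of printed letters, the weighted sum of the printed monomials is called a \emph{counter series} (see Definition \ref{automaton}). Our main result is as follows.

\begin{theorem}\label{main}
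Let $\k$ be any field and $F\in\k\lb x\rb$. The following properties are equivalent, where $y=(y_1,\dots,y_d)$ is a tuple of auxiliary variables and $t$ is one more variable.
\begin{itemize}
\item[i)] $F$ is the remainder of a division, in some $\k\lb x,y\rb$, of an algebraic power series by algebraic power series.
\item[ii)] $F$ is the remainder of a division, in some $\k\lb x,y\rb$, of a polynomial by polynomials.
\item[iii)] There is a division, in some $\k\lb x,t,y\rb$, of a polynomial by a single polynomial whose remainder $r$ satisfies $r(x,t,0)=tF(x)$.
\item[iv)] $F\in\HH_n$.
\item[v)] $F$ is a counter series.
\item[vi)] There is a finite family of steps in some $\Z^d$, each with a weight of the form $wx_i$ where $w\in\k$, such that $F-F(0)$ is the total weight of the walks in $\N^d$ from $(1,0,\dots,0)$ to the origin.
\end{itemize}
\end{theorem}

In particular, iterating the division produces nothing new.

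\begin{corollary}\label{once}
A series obtained from algebraic power series by finitely many sums, products, substitutions and divisions is the remainder of one division of a polynomial by polynomials.
\end{corollary}

\begin{proof}
An algebraic series is its own remainder by an auxiliary variable, so it lies in $\HH$. By v), the family $\HH$ is stable under renaming the variables. If $G_1,\dots,G_d\in\HH_n$ vanish at $0$, then $F(G(x))$ is the remainder of $F(y)$ by the $y_j-G_j(x)$, for an order making the $y_j$ the initial terms. So all these operations stay within $\HH$, and ii) applies.
\end{proof}

\begin{rmk}
Auxiliary variables cannot be avoided, since in one variable every remainder is a polynomial. Their number depends on $F$ in our proof. One may prefer to divide only by standard bases, or only by one series at a time. By iii), the smallest family stable under such divisions is still $\HH$.
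\end{rmk}

Over a prime field we give two further descriptions. The first involves no weights. For a set $\mathcal S\subset\{-1,0,1\}^d$, let $W_{\mathcal S}(t)$ be the series that counts by length the walks in $\N^d$ from $(1,0,\dots,0)$ to the origin with steps in $\mathcal S$.

\begin{theorem}\label{walks}
Let $\k=\Q$. A series $F$ in one variable with $F(0)=0$ lies in $\HH_1$ if and only if there are a set $\mathcal S\subset\{-1,0,1\}^d$ and integers $N,K\geq1$ and $B,K'\geq 0$ such that
$$W_{\mathcal S}(t)=t^{K'}\left(\frac1{1-Bt^K}+F(Nt^K)\right).$$
\end{theorem}

The second description compares $\HH$ with standard complexity classes. A \emph{counting machine} is a non-deterministic multi-tape Turing machine all of whose computations halt. Its \emph{value} at $m\geq1$ is the number of accepting computations minus the number of rejecting ones, the input being the binary expansion of $m$. Let $\mathcal G_\theta$ be the set of sequences of values of counting machines whose computations use $O(\log 2m)$ cells and $O(m^\theta)$ steps.

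\begin{theorem}\label{turing}
Let $\k$ be $\Q$ or $\FF_p$ and let $F=\sum_{m\geq1}a_mx^m$ be a series in one variable. For $\theta>0$ consider the property
\begin{itemize}
\item[$(P_\theta)$] there are $(b_m)\in\mathcal G_\theta$ and an integer $N$, invertible in $\k$, such that $a_m=b_m/N^m$ in $\k$ for all $m\geq 1$.
\end{itemize}
If $(P_\theta)$ holds for some $\theta<1$, then $F\in\HH_1$. If $F\in\HH_1$, then $(P_\theta)$ holds for all $\theta>1$, with $N=1$ when $\k=\FF_p$.
\end{theorem}

For instance $\sum_{p\text{ prime}}x^p$ is the remainder of a division of polynomials, and so is Ramanujan's series $x\prod_m(1-x^m)^{24}$, while $\log(1-x)$ is not (see Section \ref{examples}). Over $\FF_p$ we obtain a counterpart of Christol's theorem \cite{Ch79}, in which machines working in linear space replace finite automata (Corollary \ref{christol}).

Previous work on Hironaka's problem goes in two directions. The first looks for hypotheses under which the remainder is algebraic. This is so for the Weierstrass division, by J.-P.~Lafon \cite{La}, and more generally under Hironaka's box condition \cite{Hi}. In these cases the division is effective \cite{AMR,ACH}. The second direction concerns transcendental remainders. G.~Rond proved that generic variants of the Kashiwara-Gabber example are not $D$-finite, and he deduced from his local zero estimate a gap theorem: the ratios of consecutive degrees occurring in a remainder are bounded \cite[Sections 11 and 12]{Ro}. The relation between division, linear recurrences with constant coefficients and walks in an orthant is developed by H.~Hauser and C.~Koutschan \cite{HK}, following M.~Bousquet-M\'elou and M.~Petkov\v sek \cite{BP}. We use it to pass from walks to division. We do not know of an earlier converse, nor of an earlier necessary and sufficient condition.

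The proof of Theorem \ref{main} rests on two facts.
\begin{itemize}
\item[a)] Counter series are stable under division (Proposition \ref{closure}). The reason is that the time spent on one reduction step is bounded linearly by the increase it causes in a suitable weight.
\item[b)] Every counter series is a series of walks in an orthant (Proposition \ref{normal}). We make the automaton print exactly one letter per step, then remove the zero tests by using signs, and then remove the states.
\end{itemize}

Several devices are borrowed from automata theory. Linear representations of weighted automata go back to \cite{Sc}, and coding states by extra coordinates is standard for vector addition systems \cite{HP}. We write a zero test as the identity minus a positivity test. That weights give Petri nets such power is known: their equivalence problem is undecidable (see the discussion in \cite{Cl}). The simulation of tapes by counters is classical \cite{Mi,FMR}, as is signed counting in logarithmic space \cite{AO}. Automata were used to construct wild counting sequences in \cite{GP}.

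Finally we return to the gap theorem. Theorem \ref{turing} gives remainders whose gaps exceed any prescribed computable function (Example \ref{biggaps}). Large gaps occur even with two variables in all.

\begin{theorem}\label{two}
Let $\k$ be any field and let $x$, $y$ be single variables. There are a monomial order and polynomials $g_1,\dots,g_s\in\Z[x,y]$ with the following properties.
\begin{itemize}
\item[i)] The remainder of some polynomial by $g_1,\dots,g_s$ is $\sum_l y^{n_l}$, where $(n_l)$ is increasing and $n_{l+1}/n_l\to\infty$.
\item[ii)] No algorithm decides, given $f\in\Z[x,y]$, whether the remainder of $f$ by $g_1,\dots,g_s$ is algebraic.
\end{itemize}
\end{theorem}

Thus \cite[Theorem 12.1]{Ro} does not hold as stated. It does hold, with the same proof, when the divisors form a standard basis (see Remark \ref{gap}).

Section \ref{Not} fixes the notations and recalls the division theorem. Counter series are defined in Section \ref{CS}, and facts a) and b) are proved in Sections \ref{DCS} and \ref{RW}. Theorems \ref{main}, \ref{walks} and \ref{turing} are proved in Sections \ref{P1}, \ref{P2} and \ref{P3}. Section \ref{examples} contains examples, and Section \ref{P4} contains the proof of Theorem \ref{two}.

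\section{Notations}\label{Not}

For $\a,\b\in\Z^n$ we write $|\a|=\a_1+\cdots+\a_n$, and $\a\leq\b$ means $\a_i\leq\b_i$ for all $i$. The vectors of the canonical basis are denoted by $\e_j$. The coefficient of $x^\a$ in a series $F$ is $F_\a$, and $\Supp(F)=\{\a : F_\a\neq0\}$. For a set $\D$ of exponents we put $F|_\D=\sum_{\a\in\D}F_\a x^\a$. If $F$ has monomials with negative exponents, $[F]_+$ is the sum of its terms whose exponents are all non-negative, and $[F]_-=F-[F]_+$.

A linear form $\lambda$ with positive real coefficients defines a \emph{monomial order}: $\a\prec\b$ if $(\lambda(\a),\a_1,\dots,\a_n)$ is lexicographically smaller than $(\lambda(\b),\b_1,\dots,\b_n)$. For $g\neq0$ we denote by $\exp(g)$ the smallest element of $\Supp(g)$, and the corresponding term of $g$ is its \emph{initial term}. Given non-zero series $g_1,\dots,g_s$, let $\D_i$ be the set of $\a\in\N^n$ for which $i$ is the first index with $\exp(g_i)\leq\a$. Let $\D_0$ be the complement of $\D_1\cup\dots\cup\D_s$ in $\N^n$.

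\begin{theorem}[\cite{Gr,Hi,Ga}, see {\cite[Theorem 10.1]{Ro}}]\label{GHG}
For every $f\in\k\lb x\rb$ there are unique series $q_1,\dots,q_s,r$ such that
$$f=\sum_i q_ig_i+r,\qquad \exp(g_i)+\Supp(q_i)\subset\D_i,\qquad \Supp(r)\subset\D_0.$$
\end{theorem}

A \emph{division} always means this decomposition, for some monomial order. The $q_i$ are its \emph{quotients} and $r$ is its \emph{remainder}. The $g_i$ form a \emph{standard basis} if no non-zero element of the ideal they generate has its initial exponent in $\D_0$. A single series is always a standard basis.

The weight of a walk is the product of the weights of its steps, and a walk \emph{in $\N^d$} has all its positions in $\N^d$.

\section{Counter series}\label{CS}

\begin{definition}\label{automaton}
A \emph{counter automaton} with $d$ counters is a finite directed multigraph, whose vertices are called states, with an initial state and a different final state. No edge leaves the final state. Each edge carries a weight in $\k$ and one of the following instructions, acting on a vector $c\in\N^d$:
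\begin{itemize}
\item do nothing;
\item increase $c_j$ by $1$;
\item decrease $c_j$ by $1$, which is possible only if $c_j>0$;
\item test $c_j$ for zero, which is possible only if $c_j=0$;
\item print $x_i$.
\end{itemize}
A \emph{run} $\rho$ is a path from the initial state to the final state which starts with $c=0$, along which all instructions are possible, and which ends with $c=0$. Its weight $w(\rho)$ is the product of the weights of its edges, and its output $x^{\a(\rho)}$ is the product of the printed letters. The automaton works in \emph{linear time} if there is an integer $C\geq1$ such that every run $\rho$ has length at most $C(1+|\a(\rho)|)$. In this case
$$\sum_\rho w(\rho)\,x^{\a(\rho)}$$
is a well defined element of $\k\lb x\rb$, called a \emph{counter series}.
\end{definition}

We describe automata by programs, with the following conventions. Edges have weight $1$ unless otherwise stated. A bounded amount of information can be stored in the state. A branching ``if $c_j=0$, \dots, else decrease $c_j$, \dots'' consists of two edges of which exactly one is possible, so a deterministic piece of program contributes exactly one path. In particular a counter can be compared with a constant in a bounded number of steps. With a spare counter, it can be copied, multiplied by a constant, or divided with remainder by a constant, in $O(1+c_j)$ steps.

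To \emph{call} an automaton $\mathcal A$ means to pass through a copy of $\mathcal A$ that has its own counters, all of which are tested for zero on exit. The ways of completing a call are thus exactly the runs of $\mathcal A$.

\begin{lemma}\label{ring}
The counter series in $x_1,\dots,x_n$ form a ring containing $\k[x]$. A counter series in $x_1,\dots,x_{n+1}$ that does not depend on $x_{n+1}$ is a counter series in $x_1,\dots,x_n$.
\end{lemma}

\begin{proof}
Constants and variables are given by one edge. For a sum, call either of the two automata. For a product, call one and then the other. Both constructions preserve linear time. For the last assertion, delete the edges that print $x_{n+1}$.
\end{proof}

\section{Division of counter series}\label{DCS}

We first replace the monomial order by an integral weight.

\begin{lemma}\label{weight}
Let $g_1,\dots,g_s\in\k\lb x\rb$ be non-zero and let $\mu_i=\exp(g_i)$. There is a linear form $\ell$ with positive integer coefficients such that $\ell(\b)>\ell(\mu_i)$ for all $i$ and all $\b\in\Supp(g_i)\setminus\{\mu_i\}$.
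\end{lemma}

\begin{proof}
By Dickson's Lemma, the set $\Supp(g_i)\setminus\{\mu_i\}$ has finitely many minimal elements for $\leq$. Since $\ell$ will have positive coefficients, it is enough to consider these elements. The resulting finite system of strict inequalities is satisfied by $\lambda(\a)+\delta\a_1+\cdots+\delta^n\a_n$ for small $\delta>0$. Hence it is satisfied by a nearby rational form, and we clear denominators.
\end{proof}

\begin{prop}\label{closure}
The quotients and the remainder of a division of counter series are counter series.
\end{prop}

\begin{proof}
Let us divide $f$ by $g_1,\dots,g_s$. After multiplying by constants we may write $g_i=x^{\mu_i}-h_i$ with $\mu_i=\exp(g_i)$. The $h_i$ are counter series by Lemma \ref{ring}. Let $\ell$ be given by Lemma \ref{weight}, and put $\mu_0=0$.

Call \emph{chain} a sequence $\a^0,\dots,\a^m$ in $\N^n$, with $m\geq0$, such that for $1\leq j\leq m$
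$$\a^{j-1}\in\D_{i_j}\text{ with }i_j\geq1,\qquad \a^j=\a^{j-1}-\mu_{i_j}+\b^j,$$
where $\b^j\in\N^n$ and $\ell(\b^j)>\ell(\mu_{i_j})$. Its weight is $f_{\a^0}\prod_j (h_{i_j})_{\b^j}$. As $\ell$ increases strictly along a chain, only finitely many chains end at a given exponent. Let $G$ be the sum over all chains of the weight times $x^{\a^m}$, and set
$$G_i=x^{-\mu_i}\,G|_{\D_i}\qquad(0\leq i\leq s).$$
Removing the last term of a chain, and using the choice of $\ell$, we get $G=f+\sum_{i\geq1}h_iG_i$. Since $G=G_0+\sum_{i\geq1}x^{\mu_i}G_i$, this reads $f=\sum_{i\geq1}G_ig_i+G_0$. By uniqueness, $G_1,\dots,G_s$ are the quotients and $G_0$ is the remainder.

Fix $i_*\in\{0,\dots,s\}$. The following automaton keeps a vector $\a\in\N^n$ in $n$ of its counters.
\begin{enumerate}
\item Call the automaton of $f$, with each instruction ``print $x_j$'' replaced by ``increase $\a_j$''.
\item Find the index $i$ with $\a\in\D_i$ and subtract $\mu_i$ from $\a$. If $i\geq1$, one may go to (3). If $i=i_*$, one may go to (4). There is no other way to continue.
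\item Call the automaton of $h_i$, with the same replacement as in (1). Let $\b$ be the vector added to $\a$ during the call. Return to (2) if $\ell(\b)>\ell(\mu_i)$, and block otherwise.
\item For $j=1,\dots,n$, while $\a_j>0$, decrease $\a_j$ and print $x_j$. Then stop.
\end{enumerate}
Step (2) compares $\a$ with finitely many fixed vectors, so it takes bounded time. The test in (3) only requires storing $\min\{\ell(\b),\ell(\mu_i)+1\}$ in the state. This test is needed because the automaton of $h_i$ may have runs, cancelling each other, whose output is not in $\Supp(h_i)$.

A run consists of a chain ending in $\D_{i_*}$, a run of the automaton of $f$ with output $x^{\a^0}$, and for each $j$ a run of the automaton of $h_{i_j}$ with output $x^{\b^j}$. Its output is $x^{\a^m-\mu_{i_*}}$. So the sum over all runs is $G_{i_*}$.

It remains to bound the length of such a run. It is
$$O\Big(1+|\a^0|+\sum_{j=1}^m(1+|\b^j|)+|\a^m|\Big).$$
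The integer $\delta_j=\ell(\a^j)-\ell(\a^{j-1})=\ell(\b^j)-\ell(\mu_{i_j})$ is at least $1$, hence
$$1+|\b^j|\leq 1+\ell(\mu_{i_j})+\delta_j\leq\big(2+\max_i\ell(\mu_i)\big)\,\delta_j.$$
Since $|\a^0|+\sum_j\delta_j\leq\ell(\a^m)$, the length is $O(1+\ell(\a^m))=O(1+|\a^m-\mu_{i_*}|)$. So the automaton works in linear time.
\end{proof}

\section{Reduction to walks in an orthant}\label{RW}

For a finite set $Q$ of states and an integer $d$, consider the $\k$-vector space with basis $Q\times\N^d$. For $p,q\in Q$ and $a,b\in\N^d$, the \emph{elementary operator} $[p,b;q,a]$ sends $(p,c)$ to $(q,c-b+a)$ if $c\geq b$, and sends every other basis vector to $0$. We call $p$ its source. Let $\TT(Q,d)$ be the linear span of these operators. It contains the identity, and it is an algebra because
$$[q,b';q',a']\circ[p,b;q,a]=[p,\,b+(b'-a)^+;\,q',\,a'+(a-b')^+],$$
where $v^+$ is the coordinatewise positive part of $v$, while the product is zero if the middle states differ. Tensor products of elementary operators are elementary. We write $\langle q|T|p\rangle$ for the coefficient of $(q,0)$ in $T(p,0)$.

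An edge from $p$ to $q$ of a counter automaton acts on this space by an element of $\TT(Q,d)$, if printing is ignored. Indeed all instructions but the zero test are elementary, and the zero test of $c_j$ is
$$[p,0;q,0]-[p,\e_j;q,\e_j].$$

\begin{lemma}\label{realtime}
Let $F$ be a counter series with $F(0)=0$. There are $Q$, $d$, two distinct states $p_0,p_1\in Q$, and linear combinations $T_1,\dots,T_n$ of elementary operators with source different from $p_1$, such that
$$F=\sum_{m\geq0}\langle p_1|(x_1T_1+\cdots+x_nT_n)^m|p_0\rangle .$$
\end{lemma}

\begin{proof}
Take an automaton for $F$, with set of states $Q'$, initial state $q_0$, final state $q_1$ and constant $C$. Put $K=2C$. Add at $q_1$ a loop of weight $1$ that does nothing. Let $R_i$ be the weighted sum of the operators of the edges that print $x_i$, and let $R_0$ be that of the other edges. If $|\a|=m\geq1$, every run with output $x^\a$ has length at most $Km$, and it extends uniquely to length $Km$ by the loop. Therefore
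\begin{equation}\label{coef}
F_\a=\text{ coefficient of }x^\a\text{ in }\Big\langle q_1\Big|\Big(R_0+\sum_ix_iR_i\Big)^{Km}\Big|q_0\Big\rangle.
\end{equation}

We extract this coefficient by means of counters with values in $\Z$. Take two new counters $c,c'$. Let $U$ and $D$ be the operators that increase and decrease $c$, and let $U'$ and $D'$ be those for $c'$. Set
$$E^+=D'+U(1-U'D'),\qquad E^-=D+U'(1-UD).$$
If the pairs $(c,c')$ with $\min(c,c')=0$ are identified with the integers $c-c'$, then $E^+$ and $E^-$ act on them by adding $1$ and $-1$. We introduce $n$ such pairs of counters, with operators $E_i^\pm$, and we set $R=R_0+\sum_iE_i^+R_i$. The span of the basis vectors in which each new pair has minimum $0$ is preserved by $R$ and the $E_i^-$, and these operators commute on it. On this span the new pairs record the exponent of $x$ in \eqref{coef}. Hence, if $x^\a=x_{i_1}\cdots x_{i_m}$, we have
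\begin{equation}\label{coef2}
F_\a=\langle q_1|(E^-_{i_m}R^K)\cdots(E_{i_1}^-R^K)|q_0\rangle.
\end{equation}

Finally we keep only one ordering of the factors of $x^\a$. Let
$$Q=(Q'\times\{1,\dots,n\})\cup\{p_1\},\qquad p_0=(q_0,1),$$
where $p_1$ is a new state. Let $O_i$ act on the second component of the state, sending $j$ to $i$ if $j\leq i$ and to the zero vector otherwise. Let $T_i'=(E_i^-R^K)\otimes O_i$, extended by zero on the state $p_1$, and put
$$\Phi=\sum_{j=1}^n[(q_1,j),0;p_1,0],\qquad T_i=(1+\Phi)T_i'.$$
Since $T_i'\Phi=0$, we have $T_{i_m}\cdots T_{i_1}=(1+\Phi)T'_{i_m}\cdots T'_{i_1}$ for $m\geq1$. By \eqref{coef2}, the number $\langle p_1|T_{i_m}\cdots T_{i_1}|p_0\rangle$ equals $F_\a$ if $i_1\leq\dots\leq i_m$, and it vanishes otherwise. The term $m=0$ vanishes because $p_0\neq p_1$.
\end{proof}

Let $S=x_1S_1+\cdots+x_nS_n$, where the $S_i$ are Laurent polynomials in $y=(y_1,\dots,y_d)$. We view each term $wx_iy^v$ of $S$ as a step $v$ of weight $wx_i$. Define
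$$W_0=y_1,\qquad W_{m+1}=[SW_m]_+,\qquad W=\sum_{m\geq0}W_m\in\k[y]\lb x\rb .$$
The coefficient of $y^c$ in $W$ is the total weight of the walks in $\N^d$ from $\e_1$ to $c$, and
\begin{equation}\label{W}
W-[SW]_+=y_1.
\end{equation}

\begin{prop}\label{normal}
Let $F$ be a counter series with $F(0)=0$. There is $S$ as above such that $W(x,0)=F(x)$, such that $[S]_+=0$, and such that $W$ has degree at most $1$ in $y_1$.
\end{prop}

\begin{proof}
Let $Q,p_0,p_1,T_i$ be given by Lemma \ref{realtime}, and fix an expression of each $T_i$ in terms of elementary operators $[p,b;q,a]$ with $p\neq p_1$. Let $\mathcal B$ be a finite set containing $0$ and all the vectors $b$ that occur. The variables $y$ will consist of one variable $u_j$ for each counter, and of variables
$$z_{q,b,\eta}\qquad(q\in Q\setminus\{p_1\},\ b\in \mathcal B,\ \eta\in\Z/2\Z),$$
with $y_1=z_{p_0,0,0}$. The variable $z_{q,b,\eta}$ stands for ``the state is $q$, the time has parity $\eta$, and $b$ has been subtracted from the counters in advance''. Put
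$$Z_{q,\eta}=\sum_{b\in \mathcal B}z_{q,b,\eta}\,u^{-b}\quad(q\neq p_1),\qquad Z_{p_1,\eta}=1.$$
Define linear maps $\iota_\eta$ with values in $\k[y]$ by $\iota_\eta(q,c)=[Z_{q,\eta}u^c]_+$. To each operator $e=[p,b;q,a]$ that occurs we attach the Laurent polynomial
$$\sigma(e)=\sum_{\eta'\in\Z/2\Z}z_{p,b,\eta'}^{-1}\,u^a\,Z_{q,\eta'+1}.$$
We claim that for every basis vector $\xi$
\begin{equation}\label{inter}
[\sigma(e)\,\iota_\eta(\xi)]_+=\iota_{\eta+1}(e\,\xi).
\end{equation}
The factor $z_{p,b,\eta'}^{-1}$ is not cancelled by $Z_{q,\eta'+1}$, because the parities differ. So the left side is zero unless a variable $z_{p,b,\eta'}$ occurs in $\iota_\eta(\xi)$. This happens exactly when $\eta'=\eta$ and $\xi=(p,c)$ with $c\geq b$. In that case the left side is $[u^{c-b+a}Z_{q,\eta+1}]_+=\iota_{\eta+1}(q,c-b+a)$. In all other cases $e\,\xi=0$. This proves \eqref{inter}.

Let $S_i$ be obtained from the expression of $T_i$ by replacing each $e$ by $\sigma(e)$. Every monomial of $S$ has a negative exponent, so $[S]_+=0$. We have $\iota_0(p_0,0)=y_1$, and \eqref{inter} gives by induction
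$$W_m=\iota_m\big((x_1T_1+\cdots+x_nT_n)^m(p_0,0)\big).$$
In particular $W$ has degree at most $1$ in the variables $z$. The constant term of $\iota_\eta(q,c)$ is $1$ if $(q,c)=(p_1,0)$ and is $0$ otherwise. Hence $W(x,0)=F$ by Lemma \ref{realtime}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{P1}

We start with the following observation.

\begin{lemma}\label{alg}
Every algebraic power series in $x$ belongs to $\HH_n$.
\end{lemma}

\begin{proof}
The ring of algebraic power series is the Henselization of $\k[x]_{(x)}$ \cite[(44.1)]{Na}. By the local structure of \'etale algebras \cite[Chapters V and VIII]{Ra} (see also \cite{DL}), each of its elements has the form $A(x,\varphi)/B(x,\varphi)$. Here $A$ and $B$ are polynomials with $B(0,0)\neq0$, and $\varphi$ is a series with $\varphi(0)=0$ and $P(x,\varphi)=0$ for a polynomial $P(x,y)$ such that $\frac{\partial P}{\partial y}(0,0)\neq0$.

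If $\lambda$ gives $y$ a smaller weight than every $x_i$, the initial monomial of $P$ is $y$. So the remainder of $y$ by $P$ lies in $\k\lb x\rb$, and substituting $\varphi$ for $y$ shows that it equals $\varphi$. Thus $\varphi\in\HH_n$. The inverse of $B(x,\varphi)$ is the quotient of the division of $1$ by it, so it lies in $\HH_n$ too.
\end{proof}

We now prove the equivalences.

\medskip
\noindent(1) \emph{ii) $\Rightarrow$ i) $\Rightarrow$ iv) $\Rightarrow$ v).} The first implication is trivial, and the second follows from Lemma \ref{alg}. The counter series form a stable family by Lemma \ref{ring} and Proposition \ref{closure}, which gives the third.

\medskip
\noindent(2) \emph{iii) $\Rightarrow$ iv).} The remainder $r$ lies in $\HH$. Taking successive remainders by $y_1,\dots,y_d$ gives $r(x,t,0)=tF$, and $F$ is its quotient by $t$. Only divisions by one series are used here.

\medskip
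\noindent(3) \emph{v) $\Leftrightarrow$ vi).} Proposition \ref{normal}, applied to $F-F(0)$, shows that v) implies vi). Conversely, a counter automaton can keep the position of a walk in its counters. It performs a step of weight $wx_i$ by a bounded number of instructions, one of which prints $x_i$ with weight $w$.

\medskip
For the two remaining implications, let $F$ be a counter series and let $S$ and $W$ be given by Proposition \ref{normal} for $F-F(0)$. Put $V=F(0)+W$. Since $[S]_+=0$, Equation \eqref{W} gives
\begin{equation}\label{V}
V-[SV]_+=F(0)+y_1,\qquad V(x,0)=F(x).
\end{equation}
Let $M\geq1$ bound the absolute values of the exponents of the $y_j$ in $S$. We choose the form $\lambda$ that gives weight $1$ to the $y_j$, and weight $d(M+1)+1$ to the $x_i$ and to $t$. Then all the monomials of $S$ have positive weight.

\medskip
\noindent(4) \emph{v) $\Rightarrow$ ii).} For $b\in\{0,\dots,M\}^d\setminus\{0\}$ set
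$$g_b=y^b-[Sy^b]_+\in\k[x,y].$$
Its initial term is $y^b$. We list these polynomials so that $|b|$ is non-increasing. For $c\in\N^d$ put $\bar c=(\min(c_j,M))_j$. Any $b$ of the list with $b\leq c$ satisfies $b\leq\bar c$. So the region attached to $g_b$ is $\D_b=\{(\a,c):\bar c=b\}$, and $\D_0=\N^n\times\{0\}$.

If $\bar c=b$ and $v$ is a step of $S$, then $c+v\geq0$ if and only if $b+v\geq0$. Therefore $y^{c-b}g_b=y^c-[Sy^c]_+$. Using also $[S]_+=0$, we can rewrite \eqref{V} as
$$F(0)+y_1=\sum_b\big(y^{-b}\,V|_{\D_b}\big)\,g_b+F(x).$$
By uniqueness of the division, $F$ is the remainder of $F(0)+y_1$ by the $g_b$.

\medskip
\noindent(5) \emph{v) $\Rightarrow$ iii).} Let $\mu=(M+1,\dots,M+1)$ and consider the polynomials
$$f=y^\mu\,(F(0)+y_1),\qquad g=y^\mu(1-S)-t.$$
The initial term of $g$ is $y^\mu$. By \eqref{V} we have
$$f=Vg+r,\qquad\text{where } r=y^\mu[SV]_-+tV.$$
The monomials of $y^\mu[SV]_-$ are divisible by $y_1\cdots y_d$ but not by $y^\mu$. Those of $tV$ are not divisible by $y^\mu$ either, since they have degree at most $1$ in $y_1$. So $r$ is the remainder of $f$ by $g$, and $r(x,t,0)=tV(x,0)=tF(x)$. This completes the proof. \qed

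\section{Proof of Theorem \ref{walks}}\label{P2}

We first restate Theorem \ref{main} vi) over a prime field. Let $\Sigma$ be a finite alphabet in which each letter $\sigma$ has a vector $v_\sigma\in\Z^d$ and a sign. The sign of a word is the product of the signs of its letters. A word is \emph{good} if its vectors are the successive steps of a walk in $\N^d$ from $\e_1$ to $0$.

\begin{lemma}\label{signs}
Let $\k$ be $\Q$ or $\FF_p$ and let $F=\sum_{m\geq1} a_mx^m\in\HH_1$. There are such an alphabet and an integer $N\geq1$, equal to $1$ if $\k=\FF_p$, such that for all $m\geq1$
$$N^ma_m=\sum_{\omega\in\Sigma^m\text{ good}}\sgn(\omega).$$
\end{lemma}

\begin{proof}
Apply Theorem \ref{main} vi), and choose $N$ such that $N$ times each weight $w$ is represented by an integer $w'$. Replace each step by $|w'|$ letters having this step as vector and the sign of $w'$ as sign.
\end{proof}

Suppose first that $W_{\mathcal S}$ has the form given in Theorem \ref{walks}. It lies in $\HH$ by Theorem \ref{main} vi), hence so does $F(Nt^K)$. The remainder of this series by $t^K-x/N$, with initial term $t^K$, is $F(x)$. So $F\in\HH_1$.

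Conversely let $F\in\HH_1$, let $\Sigma$ and $N$ be given by Lemma \ref{signs}, and put $B=|\Sigma|$. We will count each word of $\Sigma^m$ with multiplicity
\begin{equation}\label{mult}
1\ \text{ if it is not good},\qquad 1+\sgn(\omega)\in\{0,2\}\ \text{ if it is good}.
\end{equation}
The total is $B^m+N^ma_m$, also for $m=0$ if we put $a_0=0$. The difficulty is that a walk has no zero test with which to detect that a word leaves the orthant. However one successful zero test is enough, and it can be postponed to the end of the walk.

Choose $L\geq1$, and write each $v_\sigma$ as a list of exactly $L$ operations. Each operation is either idle or changes one coordinate by $\pm1$, and no coordinate is both increased and decreased within a list. We build a finite directed multigraph with a source and a sink, whose edges are labelled by vectors of $\{-1,0,1\}^{d+2}$. A path from the source to the sink is \emph{admissible} if the partial sums of its labels lie in $\N^{d+2}$ and the total sum is $0$. The vertices store the finite information needed in the following description.
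\begin{enumerate}
\item The first edge has label $\e_1$.
\item The path then reads an arbitrary word, using one edge for each operation, and remembers its sign. At the beginning no coordinate is \emph{frozen}. As long as this is so, an increase of the coordinate $j$ has label $\e_j$ and an idle operation has label $\e_{d+1}$. For a decrease of the coordinate $j$ there are two edges. One has label $-\e_j+\e_{d+1}+\e_{d+2}$. The other has label $\e_{d+1}$ and declares $j$ frozen. Once a coordinate is frozen, all further operations have label $\e_{d+1}$.
\item The path then goes through stages $j=1,\dots,d+2$, each entered by an edge with label $0$. In stage $j$, unless $j$ is frozen, it takes any number of edges with label $-\e_j$. It remembers whether such an edge has been taken for some $j\leq d$.
\item A last edge with label $0$ leads to the sink. There is one such edge if a coordinate is frozen or if an edge $-\e_j$ with $j\leq d$ was taken in (3). Otherwise there are $1+\sgn(\omega)$ such edges, where $\omega$ is the word that was read.
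\end{enumerate}

A frozen coordinate never changes again. So, on an admissible path, a coordinate can be frozen only when it is zero, and it can be decreased only when it is positive. In (3) every coordinate must be brought exactly to zero. Thus, for a given word, all the choices in (2) and (3) are forced, and the forced choices do lead to the zero vector. The second case of (4) occurs exactly for the good words. The number of admissible paths reading a given word is therefore given by \eqref{mult}.

Each edge in (1) and (2) increases the sum of the coordinates by $1$. If the word has $m$ letters, there are $1+Lm$ such edges, and hence $1+Lm$ edges with non-zero label in (3). So the path has length $2Lm+d+5$.

It remains to remove the graph. Add one coordinate for each edge and one for each vertex other than the sink. Denote the corresponding unit vectors by $\e_e$ and $\e_p$, put $\e_{\rm sink}=0$, and list the coordinate of the source first. For an edge $e$ from $p$ to $q$ with label $v$, put in $\mathcal S$ the two steps
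$$v-\e_p+\e_e\qquad\text{and}\qquad -\e_e+\e_q.$$
These steps are pairwise distinct and have entries in $\{-1,0,1\}$. Along a walk in the orthant starting from $\e_{\rm source}$, exactly one of the new coordinates is non-zero until the sink is reached, after which no step is possible. This coordinate determines which steps may be used. So the walks from $\e_{\rm source}$ to the origin correspond bijectively to the admissible paths, and they are twice as long. The theorem follows with $K=4L$ and $K'=2d+10$. \qed

\section{Proof of Theorem \ref{turing}}\label{P3}

Let $F\in\HH_1$, and let $\Sigma$ and $N$ be given by Lemma \ref{signs}. On input $m$, a counting machine guesses the letters of a word of length $m$ one at a time. It stores in binary the number of letters guessed and the current position, whose coordinates are $O(m)$. It also stores the sign. If the word is good, the machine accepts or rejects according to the sign. Otherwise it branches into one accepting and one rejecting computation. Its value is $N^ma_m$ in $\k$, and it uses $O(\log 2m)$ cells and $O(m\log 2m)$ steps. So $(P_\theta)$ holds for all $\theta>1$.

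Conversely, assume $(P_\theta)$ with $0<\theta<1$. We represent each tape of the counting machine by two stacks, so that one step of the machine is a bounded number of stack operations. Let the stack symbols be $1,\dots,\gamma-1$, and let $C\log_2 2m$ bound the height of the stacks. Fix an integer $J$ such that
$$\frac{C\log_2\gamma}{J}\leq 1-\theta.$$

We store each stack in $J$ counters by dealing its cells cyclically. The cell at height $i$ goes to the counter whose number is $i$ modulo $J$. Each counter holds its cells as the digits of an integer in base $\gamma$, the top cell being the lowest digit. The height of the stack modulo $J$ is kept in the state. The value of each counter is at most
$$\gamma^{1+(C\log_22m)/J}=O(m^{1-\theta}).$$
Pushing or popping a symbol amounts to multiplying one counter by $\gamma$ and adding a digit, or to dividing it by $\gamma$ with remainder. The stack is empty exactly when all its counters are zero. So each stack operation takes $O(m^{1-\theta})$ steps.

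The automaton first chooses $m\geq1$: it prints $x$ with weight $1/N$ and increases a counter, $m$ times. It then finds the binary digits of $m$ by repeated halving, in $O(m)$ steps in all, and pushes them on the input stack. Next it simulates the machine, with one edge for each non-deterministic choice. When the machine halts, the automaton takes an edge of weight $1$ or $-1$, according to whether the machine accepts or rejects. Finally it empties its counters deterministically.

The runs with output $x^m$ correspond bijectively to the computations on input $m$, and their total weight is $b_m/N^m=a_m$. Their length is
$$O\big(m+(m^\theta+\log 2m)\,m^{1-\theta}\big)=O(m).$$
So $F$ is a counter series, and $F\in\HH_1$ by Theorem \ref{main}. \qed

\medskip
By Christol's theorem, $\sum a_mx^m\in\FF_p\lb x\rb$ is algebraic if and only if a finite automaton computes $a_m$ from the digits of $m$ in base $p$. For remainders we get the following statement.

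\begin{corollary}\label{christol}
Let $(a_m)_{m\geq1}$ be a sequence in $\FF_p$. The series $\sum_m a_mx^{m^e}$ lies in $\HH_1$ for some integer $e\geq1$ if and only if $a_m$ is the value modulo $p$ of a counting machine whose space is linear in the number of digits of $m$.
\end{corollary}

\begin{proof}
If the series lies in $\HH_1$, compute $m^e$ and run the machine given by Theorem \ref{turing}. Conversely, consider a counting machine that uses $O(\log2m)$ cells. All its computations halt, so none of them repeats a configuration. Hence it uses $O(m^c)$ steps for some integer $c\geq1$. Put $e=2c$. Given $m'$, one can decide whether $m'=m^e$, and find $m$, in space $O(\log 2m')$ and in time polynomial in $\log2m'$. So the coefficients of $\sum a_mx^{m^e}$ satisfy $(P_{1/2})$.
\end{proof}

\section{Examples}\label{examples}

\begin{ex}
Trial division decides whether $m$ is prime, and computes the M\"obius function $\mu(m)$, in space $O(\log 2m)$ and time $O(m^{2/3})$. By Theorem \ref{turing}, the series $\sum_{p\text{ prime}}x^p$ and $\sum\mu(m)x^m$ are remainders of divisions of polynomials.
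\end{ex}

\begin{ex}\label{biggaps}
Let $\phi:\N\to\N$ be computable. Choose a deterministic Turing machine whose running time $\tau(m)$ on input $m$ is finite and at least $\max\{m,\phi(m)\}$. Put $m_1=1$ and $m_{j+1}=2^{\tau(m_j)}$. To decide whether $m$ is one of the $m_j$, compute $\tau(m_1),\tau(m_2),\dots$ in turn, and give up as soon as a simulation exceeds $\log_2m$ steps. This takes space $O(\log2m)$ and time polynomial in $\log 2m$. So $\sum_jx^{m_j}\in\HH_1$, and $m_{j+1}>\phi(m_j)$ for all $j$. By Theorem \ref{main} iii), such gaps also occur in the restriction to a coordinate subspace of a remainder by a single polynomial.
\end{ex}

\begin{ex}\label{hadamard}
If $F,G\in\HH_n$, then the Hadamard product $\sum F_\a G_\a x^\a$ lies in $\HH_n$. Indeed, call the two automata, storing their outputs in two vectors of counters. Then, for $j=1,\dots,n$, repeatedly decrease both $j$-th counters and print $x_j$. The counters can all end at zero only if the two outputs were equal. Likewise the diagonal $\sum_mF_{(m,\dots,m)}t^m$ lies in $\HH_1$: store the output, then repeatedly decrease all its coordinates and print $t$.
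\end{ex}

\begin{ex}
If $F\in\HH_1$ and $F(0)=1$, then $\prod_{m\geq1}F(x^m)\in\HH_1$. The automaton keeps $m$ in a counter, initially $0$, performs any number of rounds, and then empties this counter. In each round it increases $m$ by an arbitrary positive amount and calls the automaton of $F-1$, with ``print $x$'' replaced by ``print $x$ exactly $m$ times''. It blocks if nothing was printed during the call. A round that prints $x^{m\b}$, with $\b\geq1$, takes $O(m\b)$ steps, so the time is linear. In particular the generating series of partitions and $x\prod_m(1-x^m)^{24}$ are remainders.
\end{ex}

\begin{ex}
By Theorem \ref{main} vi), the coefficients of an element of $\HH$ lie in a finitely generated subring of $\k$. Such a ring has a finite residue field, so it does not contain $1/p$ for every prime $p$. Hence, in characteristic zero, neither $e^x$ nor $\log(1-x)$ lies in $\HH$ (compare \cite[Section 11]{Ro}).

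Over $\Q$, property vi) shows more precisely that every $F\in\HH_1$ is \emph{globally bounded}: it converges near $0$, and $F(Nx)-F(0)\in\Z\lb x\rb$ for some $N\geq1$. On the other hand $\HH_1$ contains the diagonals of rational power series, by Example \ref{hadamard}. Christol's conjecture \cite{Ch90} would therefore imply that a $D$-finite series over $\Q$ is a remainder if and only if it is globally bounded. We do not know how to prove this unconditionally.
\end{ex}

\section{Gaps of remainders in two variables}\label{P4}

In this section $x$ and $y$ are single variables, and the order is defined by the form $\lambda$ that gives $x$ weight $1$ and $y$ weight $2$. We show that division can iterate the generalized Collatz maps of J.~H.~Conway \cite{Co}.

Let $D\geq1$ be an integer, and let $\rho_0,\dots,\rho_{D-1}\geq4$ be rational numbers such that $\rho_iD$ and $\rho_ii$ are integers. Let $\omega_0,\dots,\omega_{D-1}\in\k$. For a positive integer $N\equiv i$ modulo $D$, put $h(N)=\rho_iN\in\N$ and $\omega(N)=\omega_i$.

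\begin{prop}\label{collatz}
There are an integer $M$ and $2D+1$ polynomials in $\k[x,y]$ with the following property. For every $N\geq2D$ there is an explicit polynomial $f_N\in\Z[x,y]$ whose remainder by them is
$$y^{2M}\sum_{j\geq0}\omega(h^j(N))\,y^{h^j(N)}.$$
The divisors have integer coefficients if the $\omega_i$ are integers.
\end{prop}

\begin{proof}
Put $P_i=\rho_iD\geq4D$ and consider the Laurent monomials
$$\nu_*=x^{-D}y^D,\qquad \nu_i=x^{P_i}y^{-D}\quad(0\leq i<D).$$
They have positive weight. So the Laurent polynomials
$$\Pi=(1-\nu_*)\prod_i(1-\nu_i),\qquad \Pi_*=\frac{\Pi}{1-\nu_*},\qquad\Pi_i=\frac\Pi{1-\nu_i}$$
all have initial term $1$. The idea is that, modulo $\Pi$, a multiple of $\Pi_*$ travels in the direction of $\nu_*$ and a multiple of $\Pi_i$ travels in the direction of $\nu_i$. The other divisors will change the direction near the axes. For an integer $M>D$ set
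\begin{align*}
A_i&=x^{i-D}\,\Pi_*-x^{2D}y^{i-D}\,\Pi_i-\omega_i\,x^{-M}y^{M+D+i},\\
B_i&=y^{i-D}\,\Pi_i-x^{P_i+\rho_ii-4D}\,\Pi_*.
\end{align*}
The three summands of $A_i$ have initial weights $i-D$, $2i$ and $M+2D+2i$, so its initial term is $x^{i-D}$. The two summands of $B_i$ have initial weights $2(i-D)<0$ and $P_i+\rho_ii-4D\geq0$, so its initial term is $y^{i-D}$.

We fix $M$ so large that $(xy)^M$ times each of $\Pi$, $\Pi_*$, $A_i$, $B_i$ is a polynomial. The divisors are $(xy)^M$ times
$$\Pi,\quad A_{D-1},\dots,A_0,\quad B_{D-1},\dots,B_0,$$
in this order. The regions attached to $\Pi$, $A_i$ and $B_i$ are respectively
$$(M,M)+\N^2,\qquad\{M+i-D\}\times(M+\N),\qquad(M+\N)\times\{M+i-D\}.$$
So the allowed quotients are the elements of $\k\lb x,y\rb$, of $\k\lb y\rb$ and of $\k\lb x\rb$ respectively. The axis $\{0\}\times\N$ is contained in $\D_0$.

Let $N=D(q+2)+i$ with $q\geq0$ and $0\leq i<D$, and put $\Phi_N=x^{N-2D}\,\Pi_*$. Since $h(N)=P_i(q+2)+\rho_ii$, we have the four identities
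\begin{align*}
\Phi_N-x^{i-D}y^{D(q+1)}\,\Pi_*&=\Pi\sum_{l=0}^qx^{D(q-l)+i}y^{Dl},\\
x^{i-D}y^{D(q+1)}\,\Pi_*-x^{2D}y^{Dq+i}\,\Pi_i&=y^{D(q+1)}A_i+\omega_i\,x^{-M}y^{M+N},\\
x^{2D}y^{Dq+i}\,\Pi_i-x^{2D+P_i(q+1)}y^{i-D}\,\Pi_i&=\Pi\sum_{l=0}^qx^{2D+P_il}y^{D(q-l)+i},\\
x^{2D+P_i(q+1)}y^{i-D}\,\Pi_i-\Phi_{h(N)}&=x^{2D+P_i(q+1)}B_i.
\end{align*}
Add them, multiply by $(xy)^M$, and put $f_N=(xy)^M\Phi_N$. We find that $f_N-f_{h(N)}$ equals $\omega(N)y^{2M+N}$ plus a combination of the divisors with allowed quotients of order at least $Dq$. Since $h(N)\geq4N$, these relations can be summed along the orbit of $N$. The result follows from the uniqueness of the division.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
A \emph{Minsky machine} is a deterministic program with finitely many states and counters. In each state it either halts, or increases a counter and moves to a given state, or tests a counter for zero, decreases it if it is positive, and moves to a state depending on the result. By \cite{Mi} there is such a machine for which no algorithm decides, given the initial values of the counters, whether it halts.

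Using extra states and counters, we modify this machine so that after its $l$-th original step it passes once through a \emph{marked} state, and then spends at least $l$ steps counting to $l$. Halting states are not marked. If the machine halts, marked states are visited finitely often. Otherwise they are visited at times $j_1<j_2<\cdots$ with $j_{l+1}-j_l\geq l$.

We code the modified machine as in \cite{Co}. Attach distinct primes $\pi_p$ and $\pi_j$ to the states and to the counters. Let $D$ be their product and let $\vartheta=4D+1$. The configuration $(p,c)$ is coded by any of the integers
$$N=\vartheta^e\,\pi_p\prod_j\pi_j^{c_j},\qquad e\geq1.$$
As $\vartheta$ is prime to $D$, the class $i$ of $N$ modulo $D$ determines $p$ and the set of counters that are zero. So, if $p$ is not a halting state, a code of the next configuration is $\rho'_iN$, where the rational number $\rho_i'$ depends only on $i$ and has a denominator dividing $\gcd(i,D)$. For all other classes put $\rho_i'=1$. The numbers $\rho_i=\vartheta\rho_i'$ are at least $\vartheta/D>4$, and $\rho_iD$ and $\rho_ii$ are integers. Put $\omega_i=1$ if $i$ is divisible by the prime of a marked state, and $\omega_i=0$ otherwise.

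Let $g_1,\dots,g_s$ be given by Proposition \ref{collatz}, and let $N\geq\vartheta$ code an initial configuration. Then $h^j(N)$ codes the configuration at time $j$. If the machine halts, the remainder $r$ of $f_N$ is a polynomial. Otherwise
$$r=\sum_ly^{n_l},\qquad n_l=2M+h^{j_l}(N),$$
and $n_{l+1}/n_l\to\infty$ because $h^{j_{l+1}}(N)\geq4^lh^{j_l}(N)$. The second case occurs for some $N$, which proves i).

In that case $r$ is not algebraic. Indeed, suppose that $P(y,r)=0$ for a non-zero polynomial $P$, and let $r_l=y^{n_1}+\cdots+y^{n_l}$. For large $l$ the polynomial $P(y,r_l)$ is non-zero. It has degree at most $n_l\deg P$ and is divisible by $y^{n_{l+1}}$, which is impossible for large $l$. So $r$ is algebraic if and only if the machine halts, and ii) follows.
\end{proof}

\begin{rmk}\label{gap}
Theorem 12.1 of \cite{Ro} asserts, for arbitrary algebraic $f,g_1,\dots,g_s$, that the successive degrees $n_l$ occurring in the remainder $r$ satisfy $\limsup n_{l+1}/n_l<\infty$. Its proof applies the local zero estimate \cite[Theorem 1.1]{Ro} to $f$ minus a truncation of $r$. This requires that the difference does not belong to the ideal $I=(g_1,\dots,g_s)$. Modulo $I$, the difference is a non-zero tail of $r$, whose support lies in $\D_0$. So the requirement is met when the $g_i$ form a standard basis, in particular when $s=1$. Theorem \ref{two} shows that this hypothesis cannot be omitted. The local zero estimate itself is not affected.
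\end{rmk}

\end{document}
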